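\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{prob}[prop]{Problem}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\setm}{\setminus}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\Fan}{Fan}

\begin{document}

\title[Monochromatic sumsets of reals]{Monochromatic sumsets of reals: order types and the size of the continuum}
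\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Komj\'ath, Leader, Russell, Shelah, Soukup and Vidny\'anszky proved that, consistently, every finite colouring of $\mb R$ is constant on an infinite sumset $X+X$, and Zhang showed that it suffices to add $\beth_\oo$ Cohen reals. We strengthen this in three ways. In Zhang's model, $X$ can be given any countable order type. An infinite $X$ exists in every ccc extension whose continuum is at least the $\beth_\oo$ of the ground model, even inside one piece of a given countable partition of $\mb R$. Finally, relative to a huge cardinal, the least continuum compatible with this last property for $r$ colours is exactly $\aleph_r$.
\end{abstract}

\maketitle

\section{Introduction}

By Ramsey's theorem, every finite colouring of $\mb N$ is constant on the sums of two distinct elements of some infinite set. For the full sumset $X+X=\{x+y:x,y\in X\}$, this fails already with 3 colours \cite{hindmanrep}. The case of 2 colours, an old problem of J. Owings, was recently answered positively \cite{huang}. For colourings of the reals, the first result was a negative one, due to N. Hindman, I. Leader and D. Strauss.

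\begin{thm}[\cite{HLS}]\label{thm:HLS}
If $2^{\aleph_0}=\aleph_n$ with $n<\oo$, then there is a colouring of $\mb R$ with $9\cdot 2^{n+4}$ colours under which no infinite $X$ has $X+X$ monochromatic.
\end{thm}

P. Komj\'ath, I. Leader, P. A. Russell, S. Shelah, D. T. Soukup and Z. Vidny\'anszky used an $\omg$-Erd\H os cardinal to show that some assumption is needed here. J. Zhang then removed the large cardinal by working in the model obtained by adding $\beth_\oo$ Cohen reals.

\begin{thm}[\cite{six,zhang}]\label{thm:six}
It is consistent that every finite colouring of $\mb R$ is constant on $X+X$ for some infinite $X\subseteq \mb R$.
\end{thm}

Three questions arise. How rich can $X$ be as a set of reals? Which forcing notions give such a model? How small can the continuum be for a given number of colours? We answer the first question for order types. For the other two, we consider the following strong form of the conclusion of Theorem \ref{thm:six}, where $1\leq r<\oo$:
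\begin{quote}
$S(r)$: for all $c:\mb R\to r$ and $d:\mb R\to \oo$, there is an infinite $X\subseteq \mb R$ so that both $c\uhr X+X$ and $d\uhr X$ are constant.
\end{quote}

\begin{mthm}\leavevmode
\begin{enumerate}
\item After adding at least $\beth_\oo$ Cohen reals, every finite colouring of $\mb R$ is constant on $X+X$ for some $X\subseteq \mb R$ which is order isomorphic to $\mb Q$.
\item In every ccc extension of $V$ in which $2^{\aleph_0}\geq \beth_\oo^V$, the statement $S(r)$ holds for all $r$.
\item For each $r$, $S(r)$ implies $2^{\aleph_0}\geq \aleph_r$. Relative to a huge cardinal, $S(r)$ is consistent with $2^{\aleph_0}=\aleph_r$.
\end{enumerate}
\end{mthm}

All the positive results use the patterns of Leader and Russell \cite{LR}, as do \cite{six,zhang}. In (1), the new difficulty is a Sierpi\'nski-type obstruction: a colouring can compare the order of the reals with a well-order, and no copy of $\mb Q$ is homogeneous for this comparison. We get around it with a Ramsey lemma for words, which lets us hide the comparison in the middle of a pattern. For (2) and (3), we isolate the configuration that Zhang builds by Cohen genericity, which we call a \emph{fan}, and obtain it by other means. The lower bound in (3) comes from a colouring that counts certain steps in a canonical construction of each real.

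Komj\'ath \cite{kope} and, independently, Soukup and Weiss \cite{SW} found in ZFC a 2-colouring of $\mb R$ under which no uncountable $X$ has $X+X$ monochromatic. Since every countable linear order embeds into $\mb Q$, part (1) covers all possible order types. Forcing over a model of GCH, we obtain the following.

\begin{mcor}
Each of the following is consistent with $2^{\aleph_0}=\aleph_{\oo+1}$, relative to ZFC.
\begin{enumerate}[(a)]
\item An order type $\varphi$ is countable if and only if every finite colouring of $\mb R$ is constant on $X+X$ for some $X\subseteq\mb R$ of type $\varphi$.
\item Martin's axiom holds, and $S(r)$ holds for all $r$.
\end{enumerate}
\end{mcor}

\begin{remark}
For a fixed $r$, Zhang's proof uses a cardinal $\lambda\to(\aleph_1)^{4r}_{2^{\aleph_0}}$, and so over GCH it gives $2^{\aleph_0}=\aleph_{4r+1}$. Part (3) lowers this to $\aleph_r$. We stress that the matching lower bound is proved for $S(r)$ only. Without the function $d$, two colours can be handled in ZFC \cite{zhang}, and we do not determine the exact threshold for $r\geq 3$.
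\end{remark}

Our notation, and the standard facts on forcing, absoluteness and generic ultrapowers that we use, can be found in \cite{jech}. The set $2^\oo$ is ordered lexicographically, and $\Delta(z,z')$ is the first place where $z\neq z'\in 2^\oo$ differ.

\section{The proof of the Main Theorem: order types}

In this section we prove part (1). Section \ref{sec:words} contains the Ramsey-theoretic tools, Section \ref{sec:canon} describes colourings in the Cohen model, and Section \ref{sec:proof} puts these together.

\subsection{Patterns and words}\label{sec:words}

Given $N<\oo$ and $p\leq N$, let $s_p=(1,\dots,1,2,\dots,2)$ consist of $2p$ ones followed by $N-p$ twos. Up to a factor of 2, these are the patterns of \cite{LR,six}. For a tuple $\bar y$ of $N+p$ reals, let
$$s_p*\bar y=\sum_{i<N+p}s_p(i)y_i.$$

The earlier proofs apply the pigeonhole principle to these patterns. We need the following lemma in its place.

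\begin{lemma}\label{lm:words}
For every $r$ there is an $N$ with the following property. For any $\chi:2^{<N}\to r$ there are words $a,b$ and $j\geq 1$ with $|a|+j+|b|<N$ so that
$$\chi(a)=\chi(a0^jb)=\chi(a1^jb).$$
\end{lemma}

\begin{proof}
By K\"onig's lemma, it suffices to find $a,j,b$ for any $\chi:2^{<\oo}\to r$. For $\zeta:2^{<\oo}\to r$ and a word $w$, define the shift $\zeta_w$ by $\zeta_w(v)=\zeta(wv)$. In the compact space of all $r$-colourings of $2^{<\oo}$, take a minimal nonempty closed shift-invariant subset $Z$ of the closure of $\{\chi_w:w\in 2^{<\oo}\}$. The shifts of any member of $Z$ are dense in $Z$, so all members of $Z$ have the same range. By compactness, there is an $L$ so that each of them attains its whole range on $2^{\leq L}$.

Fix $\zeta\in Z$, let $M$ exceed the number of $r$-colourings of $2^{\leq L}$, and put $w_k=0^k1^{M-k}$ for $k\leq M$. There are $k<k'$ so that $\zeta_{w_k}$ and $\zeta_{w_{k'}}$ agree on $2^{\leq L}$. Choose $v\in 2^{\leq L}$ with $\zeta_{w_k}(v)=\zeta(0^k)$. Then $a=0^k$, $j=k'-k$ and $b=1^{M-k'}v$ work for $\zeta$, since $a1^jb=w_kv$ and $a0^jb=w_{k'}v$. Some $\chi_w$ agrees with $\zeta$ on these three words, and then $wa,j,b$ work for $\chi$.
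\end{proof}

The \emph{shape} of an increasing tuple $z_0<\dots<z_{k-1}$ from $2^\oo$ is the set of pairs $(i,j)$ with $\Delta(z_i,z_{i+1})<\Delta(z_j,z_{j+1})$. We use the partition theorem of A. Blass in the following form.

\begin{thm}[\cite{blass}]\label{thm:blass}
If $P\subseteq 2^\oo$ is perfect, then for any continuous finite colouring of $[P]^k$ there is a perfect $Q\subseteq P$ so that the colour of an element of $[Q]^k$ depends only on its shape.
\end{thm}

\subsection{Canonization in the Cohen model}\label{sec:canon}

Let $\kappa\geq \beth_\oo$, and let $G$ be generic over $V$ for adding Cohen reals $G_\xi\in 2^\oo$ for $\xi<\kappa$. Put $e_\alpha=\sum_n G_\alpha(n)3^{-n}\in\mb R$.

Suppose that $m<\oo$ and countable sets $J_1,\dots,J_m$ are given, and let $K_k=(2^\oo)^{J_k}$ with a fixed compatible metric. A \emph{labelling} of a linear order $T$ is a family $h=(h_v)$, indexed by the $v\subseteq T$ with $1\leq |v|\leq m$, so that $h_v\in K_{|v|}$. Let $L_k$ be the compact space of labellings of $k$. If $u\in [T]^k$, then we regard the restriction $h\uhr u$ as a point of $L_k$ by means of the increasing enumeration of $u$.

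The next lemma is a version of the higher dimensional $\Delta$-system lemma of Todor\v cevi\'c and Shelah \cite{tod86,wsr2}, which Zhang also uses. We include a proof of the form that we need.

\begin{lemma}\label{lm:canon}
Let $F:[\kappa]^{\leq m}\to r$ be in $V[G]$. Then there are a set $E\subseteq \kappa$ of type $\omg$ and countable sets $J_1,\dots,J_m$ in $V$, an intermediate model $V\subseteq V'\subseteq V[G]$, and a labelling $g\in V[G]$ of $E$ so that
\begin{enumerate}[(a)]
\item $g$ is Cohen generic over $V'$,
\item for $1\leq k\leq m$, there are a dense open $O_k\subseteq L_k$ and a locally constant $\Phi_k:O_k\to r$, coded in $V'$, so that $F(u)=\Phi_k(g\uhr u)$ for all $u\in [E]^k$, and
\item there is a continuous $e:K_1\to \mb R$, coded in $V$ and constant on no nonempty open set, so that $e_\alpha=e(g_{\{\alpha\}})$ for all $\alpha\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
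We start in $V$, with a name $\dot F$ for $F$. For each nonempty $u\in[\kappa]^{\leq m}$, a maximal antichain deciding $\dot F(u)$ gives distinct ordinals $\xi_i(u)<\kappa$ for $i<\oo$, and a locally constant function $\Psi_u$ on a dense open subset of $(2^\oo)^\oo$, so that
$$F(u)=\Psi_u\bigl((G_{\xi_i(u)})_{i<\oo}\bigr).$$
We arrange that $\xi_0(\{\alpha\})=\alpha$. By the Erd\H os--Rado theorem, $\kappa\to(\aleph_1)^{2m}_{2^{\aleph_0}}$. Hence there is an $H\subseteq\kappa$ of type $\omg$ so that, for $u,u'\subseteq H$, the function $\Psi_u$ depends only on $|u|$, and the truth of $\xi_i(u)=\xi_{i'}(u')$ depends only on $i,i'$ and the isomorphism type of $(u\cup u',<,u,u')$.

By the canonical Ramsey theorem \cite{ER}, for all $k$ and $i$ there is a set of positions $a(k,i)\subseteq k$ with the following property. If $u^i$ denotes the set of elements of $u\in[H]^k$ in these positions, then $\xi_i(u)=\xi_i(u')$ iff $u^i=(u')^i$. (The theorem gives this on an infinite subset of $H$, and homogeneity extends it to $H$.)

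Let $E$ consist of the elements of $H$ in nonzero limit positions. Every $v\in [E]^{|a(k,i)|}$ is of the form $u^i$ for some $u\in [H]^k$, and $f_{k,i}(v)=\xi_i(u)$ defines an injection $f_{k,i}:[E]^{|a(k,i)|}\to\kappa$.

We claim that if two of these functions share a value, then they are equal. Suppose that $\xi_i(u)=\xi_{i'}(u')$, and let $v=u^i$ and $v'=(u')^{i'}$. Assume that there is an $\alpha\in v\setm v'$. Pass to an isomorphic copy of $(u,u')$ inside $E$, and move the copy of $\alpha$ to the next element of $H$. This preserves the equation, but it changes the left side and not the right side, which is absurd. By symmetry, $v=v'$. Moreover, any $\tilde v\in[E]^{|v|}$ is the image of $v$ under an order embedding of $u\cup u'$ into $H$, so the two functions agree at $\tilde v$ too.

For $0\leq k\leq m$, let $J_k$ be the set of these functions with domain $[E]^k$, and let $g_v=(G_{f(v)})_{f\in J_{|v|}}$ for $v\in[E]^{\leq m}$. By the claim, distinct pairs $(f,v)$ give distinct ordinals $f(v)$. So (a) holds with $V'=V[g_\emptyset]$.

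For $u\in [E]^k$, the sequence $(G_{\xi_i(u)})_{i<\oo}$ is the image of $(g_\emptyset,g\uhr u)$ under a coordinate projection which does not depend on $u$. The composition of $\Psi_u$ with this projection is locally constant on a dense open subset of $(2^\oo)^{J_0}\times L_k$. The section of this set at the generic point $g_\emptyset$ is dense and open, which gives (b). Finally, (c) holds because $J_1$ contains the map $\{\alpha\}\mapsto\alpha$.
\end{proof}

\subsection{Proving part (1)}\label{sec:proof}

Fix $c:\mb R\to r$ in $V[G]$. Take $N$ from Lemma \ref{lm:words} and let $m=2N$. Apply Lemma \ref{lm:canon} to the function given by
$$F(u)=c\bigl(s_p*(e_\alpha)_{\alpha\in u}\bigr)\quad\text{if } |u|=N+p \text{ with } 0\leq p<N,$$
and $F(u)=0$ otherwise. We drop the index of $\Phi_k$, and an equation $\Phi(h)=i$ will include the assertion that $\Phi(h)$ is defined.

Steps 1 and 2 reduce the problem to a statement about Baire category in $V'$, and Steps 3--5 prove that statement.

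\medskip

\textbf{Step 1.} For $p<q<N$, consider the following subsets of $N\times\oo$, ordered lexicographically:
$$R=(p\times 2)\cup([q,N)\times\{0\}),\qquad B_n=[p,q)\times\{n\},\qquad T=R\cup\bigcup_{n<\oo}B_n.$$
For $n\leq n'$, let $u_{n,n'}=R\cup B_n\cup B_{n'}$. A labelling $h$ of $T$ determines the reals
$$x_n(h)=\tfrac12\, s_p*(e(h_{\{t\}}))_{t\in u_{n,n}},$$
and for $n<n'$ these satisfy
\begin{equation}\label{eq:sum}
x_n(h)+x_{n'}(h)=s_q*(e(h_{\{t\}}))_{t\in u_{n,n'}}.
\end{equation}

\begin{dfn}
A labelling $h^*$ of $R$ is \emph{good} if there are a colour $i<r$, an ordering $\lhd$ of $\oo$ isomorphic to $\mb Q$, and nonempty clopen sets $U_v\subseteq K_{|v|}$ for $v\in [T]^{\leq m}$ with $v\not\subseteq R$, with the following property. Whenever a labelling $h$ of $T$ extends $h^*$ and $h_v\in U_v$ for all such $v$, then
\begin{enumerate}[(i)]
\item $\Phi(h\uhr u_{n,n'})=i$ for all $n\leq n'$, and
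\item $x_n(h)<x_{n'}(h)$ for all $n\lhd n'$.
\end{enumerate}
Let $\Gamma_{p,q}\subseteq L_{|R|}$ be the set of good labellings.
\end{dfn}

For fixed $n$ and $n'$, the requirement involves only finitely many $U_v$, and by compactness it is an open condition on $h^*$. So $\Gamma_{p,q}$ is an analytic set coded in $V'$.

\medskip

\textbf{Step 2.} We show that it is enough to find many good labellings.

\begin{clm}
If some $\Gamma_{p,q}$ is nonmeagre in $V'$, then in $V[G]$ there is an $X$ order isomorphic to $\mb Q$ so that $c\uhr X+X$ is constant.
\end{clm}

\begin{proof}
Analytic sets have the Baire property, so in $V'$ there are a nonempty clopen $U$ and a dense $G_\delta$ subset $D$ of $U$ with $D\subseteq \Gamma_{p,q}$. By Shoenfield absoluteness, the inclusion remains true in $V[G]$.

In $V$, fix subsets $E_0<\dots<E_{N-1}$ of $E$ of type $\oo$. We define an order embedding $\pi:T\to E$ with $\pi(l,n)\in E_l$. There are infinitely many choices for $\pi\uhr R$ with pairwise disjoint ranges, so by genericity one of them has $g\uhr\pi[R]\in U$. This labelling is Cohen generic over $V'$. Hence it lies in $D$, and so it is good. Fix witnesses $i$, $\lhd$ and $(U_v)$ in $V[G]$.

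Suppose that $\pi$ is defined on $R\cup B_0\cup\dots\cup B_{n-1}$. We wish to extend it to $B_n$ so that $g_{\pi[v]}\in U_v$ for the finitely many relevant $v\subseteq R\cup B_0\cup\dots\cup B_n$ which meet $B_n$. Given a finite condition on $g$, we can choose each $\pi(l,n)\in E_l$ above all points of $E_l$ that were used before or are mentioned by the condition. The labels in question are then unconstrained, and we can extend the condition to put them into the sets $U_v$. By density, a suitable extension of $\pi$ exists.

Let $h_v=g_{\pi[v]}$ and $X=\{x_n(h):n<\oo\}$. By (ii), $X$ is order isomorphic to $\mb Q$. By (i), \eqref{eq:sum} and the choice of $F$, the colouring $c$ is constant $i$ on $X+X$.
\end{proof}

From now on we work in $V'$. Assume, towards a contradiction, that every $\Gamma_{p,q}$ is meagre. For $1\leq k\leq m$, choose a comeagre $C_k\subseteq O_k$ which is disjoint from each $\Gamma_{p,q}\subseteq L_k$. By Lemma \ref{lm:canon}(c), we may also require that $e(h_{\{0\}})\neq e(h_{\{1\}})$ for all $h\in C_2$.

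\medskip

\textbf{Step 3.} Next, we label the Cantor set continuously, by a fusion in the manner of Mycielski \cite{myc}.

\begin{clm}
There is a continuous map $\lambda$, assigning a point of $K_k$ to each injective $k$-tuple from $2^\oo$ for $1\leq k\leq m$, with the following property. For every such tuple $z$, the labelling $h^z$ defined by $h^z_v=\lambda(z\uhr v)$ belongs to $C_k$.
\end{clm}

\begin{proof}
Take decreasing dense open sets $D_{k,n}\subseteq L_k$ with $\bigcap_n D_{k,n}\subseteq C_k$. At stage $n$, we assign to each injective $k$-tuple $\nu$ from $2^n$ a nonempty clopen set $W(\nu)\subseteq K_k$ of diameter at most $2^{-n}$. If the truncation $\nu'$ of $\nu$ to level $n-1$ is injective, then we take $W(\nu)\subseteq W(\nu')$. We then go through the finitely many $\nu$ in turn, and shrink the sets assigned to the subtuples of $\nu$ so that
$$\prod_{\emptyset\neq v\subseteq k}W(\nu\uhr v)\subseteq D_{k,n}.$$
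This is possible since distinct $v$ give distinct subtuples. Finally, let $\lambda(z)$ be the unique point which lies in $W(\nu)$ for all injective truncations $\nu$ of $z$.
\end{proof}

The same formula defines a labelling $h^z$ of any linear order from an injection $z$ of that order into $2^\oo$. For a single point $z\in2^\oo$, we write $\rho(z)=e(\lambda(z))$. The map $\rho:2^\oo\to\mb R$ is continuous, and it is injective by the choice of $C_2$.

\medskip

\textbf{Step 4.} Applying Theorem \ref{thm:blass} finitely many times, we find a perfect $Q\subseteq 2^\oo$ so that
\begin{itemize}
\item $\rho$ is strictly monotone on $Q$, and
\item for injective tuples $z$ from $Q$ of length at most $m$, the value $\Phi(h^z)$ depends only on the permutation that sorts $z$ and on the shape of the sorted tuple.
\end{itemize}
Choose nonempty sets $Q_0<\dots<Q_{N-1}$, each consisting of the points of $Q$ above a single node, with all $N$ nodes on the same level. For a word $w$ of length $k<N$, a \emph{$w$-tuple} is a tuple
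$$(z_0,z_0',\dots,z_{k-1},z_{k-1}',z_k,\dots,z_{N-1})$$
with $z_l,z_l'\in Q_l$ so that
\begin{itemize}
\item $z_l<z_l'$ if $w(l)=0$, and $z_l>z_l'$ if $w(l)=1$, and
\item $\Delta(z_0,z_0')<\dots<\Delta(z_{k-1},z_{k-1}')$.
\end{itemize}
All $w$-tuples $z$ have the same value $\Phi(h^z)$, which we call $\chi(w)$. By Lemma \ref{lm:words}, there are $a,j,b$ and a colour $i$ with
$$\chi(a)=\chi(a0^jb)=\chi(a1^jb)=i.$$
Let $p=|a|$, $p'=p+j$ and $q=p'+|b|$, and let $T$ be as in Step 1 for these $p$ and $q$.

\medskip

\textbf{Step 5.} We define an injection $z:T\to Q$ with $z(l,n)\in Q_l$ so that $h^z\uhr R$ is good. Since $h^z\uhr R\in C_{|R|}$, this will be the desired contradiction. The coordinates in $[p,p')$ will produce the order type, and those in $[p',q)$ will spell the word $b$.

For $l\geq q$, choose $z(l,0)\in Q_l$ arbitrarily. For $l<p$, choose the pairs $z(l,0),z(l,1)$ as in the definition of an $a$-tuple, and let $\delta$ bound their splitting levels.

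For $p\leq l<p'$, take increasing continuous maps $\pi_l:2^\oo\to Q_l$ so that
$$\delta<\Delta(\pi_p(\sigma),\pi_p(\sigma'))<\dots<\Delta(\pi_{p'-1}(\sigma),\pi_{p'-1}(\sigma'))$$
for all $\sigma\neq \sigma'$. To get $\pi_l$, embed $2^{<\oo}$ into the splitting nodes of $Q_l$, sending each node above level $\delta$ and higher than it was sent for $\pi_{l-1}$. Next, let $\{\sigma_n:n<\oo\}\subseteq 2^\oo$ be an injectively enumerated discrete set which is order isomorphic to $\mb Q$. For example, take the sequences
$$(\nu_0,\nu_0,\nu_1,\nu_1,\dots,\nu_{k-1},\nu_{k-1},0,1,0,0,0,\dots)\qquad(k<\oo,\ \nu\in 2^k).$$
Put $z(l,n)=\pi_l(\sigma_n)$ and $y_n=\sum_{p\leq l<p'}\rho(z(l,n))$. The map $\sum_l\rho\circ\pi_l$ is continuous and strictly monotone, so $\{y_n:n<\oo\}$ is discrete and order isomorphic to $\mb Q$. We have
$$\gamma_n=\inf_{n'\neq n}|y_n-y_{n'}|>0\quad\text{and}\quad \delta_n=\sup_{n'\neq n}\Delta(z(p'-1,n),z(p'-1,n'))<\oo.$$

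For $p'\leq l<q$, let $t_l\in Q_l$ be a limit of $Q_l$ from both sides. Choose $z(l,n)\in Q_l$ below $t_l$ if $b(l-p')=0$, and above $t_l$ otherwise. We take these points so close to $t_l$ that $\Delta(z(l,n),t_l)$ exceeds $\delta_n$ and is strictly increasing in both $l$ and $n$, and so that
\begin{equation}\label{eq:small}
\sum_{p'\leq l<q}|\rho(z(l,n))-\rho(t_l)|<\gamma_n/4.
\end{equation}
If $n<n'$, then $z(l,n')$ splits from $z(l,n)$ at the same level and in the same direction as $t_l$ does.

It follows that $z\uhr u_{n,n}$ is an $a$-tuple. For $n<n'$, the tuple $z\uhr u_{n,n'}$ is an $a0^jb$-tuple if $\sigma_n<\sigma_{n'}$, and an $a1^jb$-tuple otherwise. Hence $\Phi(h^z\uhr u_{n,n'})=i$ for all $n\leq n'$.

It remains to find the sets $U_v$. Fix $n$. For $p\leq l<q$, the point $z(l,n)$ is not in the closure of $\{z(l,n'):n'>n\}$. So the closure of $\{z\uhr u_{n,n'}:n'>n\}$ is a compact set of injective tuples. The corresponding labellings form a compact subset of $O_{N+q}$, on which $\Phi$ is constant $i$ by continuity. We can therefore choose a decreasing sequence of numbers $\varepsilon_n>0$ so that
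\begin{itemize}
\item for all $n'\geq n$, moving each label of $h^z\uhr u_{n,n'}$ by less than $\varepsilon_n$ keeps the value of $\Phi$ equal to $i$, and
\item moving the labels of the points of $B_n$ by less than $\varepsilon_n$ changes $x_n(h^z)$ by less than $\gamma_n/4$.
\end{itemize}
For $v\not\subseteq R$, let $n(v)$ be the largest $n$ so that $v$ meets $B_n$, and let $U_v$ be a clopen neighbourhood of $h^z_v$ of diameter less than $\varepsilon_{n(v)}$.

Suppose that $h$ extends $h^z\uhr R$ and that $h_v\in U_v$ for all $v\not\subseteq R$. If such a $v$ is contained in $u_{n,n'}$, then $n(v)\geq n$, so (i) holds. By \eqref{eq:small}, there is a real $y$, independent of $n$, with $|x_n(h)-y-y_n|<\gamma_n/2$ for all $n$. Since $|y_n-y_{n'}|\geq(\gamma_n+\gamma_{n'})/2$ for $n\neq n'$, the reals $x_n(h)$ are ordered in the same way as the $y_n$. So (ii) holds, where $n\lhd n'$ iff $y_n<y_{n'}$. Thus $h^z\uhr R$ is good, and part (1) is proved. \qed

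\section{The proof of the Main Theorem: the size of the continuum}

We now prove parts (2) and (3). Fans are defined in Section \ref{sec:fans} and constructed in Sections \ref{sec:ccc} and \ref{sec:dense}. Section \ref{sec:lower} contains the lower bound.

\subsection{Fans and sumsets}\label{sec:fans}

All structures below have a countable relational language with equality.

\begin{dfn}
An \emph{$r$-fan} in a structure $\mf A$ consists of a subset $A$ and distinct points $t_0,\dots,t_{r-1}\notin A$ with the following property. For each $l<r$, every quantifier-free formula with parameters from $A\cup\{t_k:k\neq l\}$ which holds of $t_l$ also holds of some element of $A$. We write $\Fan(\kappa,r)$ if every structure of size $\kappa$ has an $r$-fan.
\end{dfn}

List the relations of $\mf A$ as $R_0,R_1,\dots$. Given an $r$-fan, we can recursively pick distinct $a_0,a_1,\ldots\in A$ so that
\begin{itemize}
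\item[$(*)$] if $n\equiv l \pmod r$, then $a_n$ and $t_l$ satisfy the same quantifier-free formulas in $R_0,\dots,R_n$ with parameters from $\{a_i:i<n\}\cup\{t_k:k\neq l\}$.
\end{itemize}
Conversely, distinct points $t_l$ and $a_n$ which satisfy $(*)$ form an $r$-fan. So $\mf A$ has an $r$-fan iff a certain tree of finite sequences has an infinite branch. In particular, this is absolute between transitive models of ZFC which contain $\mf A$ and the list of its relations.

The next proof abstracts the final part of Zhang's argument \cite{zhang}, which in turn follows \cite{six}.

\begin{lemma}\label{lm:fan}
If $\Fan(\kappa,r)$ holds for some $\kappa\leq 2^{\aleph_0}$, then so does $S(r)$.
\end{lemma}

\begin{proof}
Let $c$ and $d$ be given, and take reals $e_\alpha$ for $\alpha<\kappa$ which are linearly independent over $\mb Q$. We use the patterns $s_p$ with $N=r$. Let $\mf A$ be the structure on $\kappa$ with the relations
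$$c\bigl(s_p*(e_{\alpha_0},\dots,e_{\alpha_{r+p-1}})\bigr)=i\quad\text{and}\quad d\bigl(\tfrac12\, s_p*(e_{\alpha_0},\dots,e_{\alpha_{r+p-1}})\bigr)=i'$$
for $p\leq r$, $i<r$ and $i'<\oo$. Take $t_l$ and $a_n$ as in $(*)$, and write $a^l_n=a_{rn+l}$. For $p\leq r$, let
$$y(b_0,\dots,b_{p-1})=\sum_{l<p}(e_{b_l}+e_{t_l})+2\sum_{p\leq l<r}e_{t_l}.$$
By Ramsey's theorem, there is an infinite $I\subseteq \oo$ so that, for each $p\leq r$, all the reals $y(a^0_{n_0},\dots,a^{p-1}_{n_{p-1}})$ with $n_0<\dots<n_{p-1}$ in $I$ have the same colour $\chi(p)$ under $c$. Pick $p<q\leq r$ with $\chi(p)=\chi(q)$.

Fix $n_0<\dots<n_{p-1}$ in $I$, and let $b_l=a^l_{n_l}$ and $y^*=y(b_0,\dots,b_{p-1})$. Remove a finite initial segment of $I$ which contains these $n_l$. We take it so long that, for the remaining indices, $(*)$ covers all the relations for $c$ and the relations for $d$ with $i'=d(y^*/2)$. Cut the rest of $I$ into consecutive blocks of length $q-p$. If the $i$th block is $\{n^i_p<\dots<n^i_{q-1}\}$, then let $b^i_l=a^l_{n^i_l}$ and
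$$x_i=\frac12\sum_{l<p}(e_{b_l}+e_{t_l})+\sum_{p\leq l<q}e_{b^i_l}+\sum_{q\leq l<r}e_{t_l}.$$
These reals are distinct.

For $i\leq j$, take the expression for $x_i+x_j$ and replace $b^j_{q-1},\dots,b^j_p$, in this order, by $t_{q-1},\dots,t_p$. At each step, the point being replaced is the latest $a_n$ that occurs, and its replacement does not yet occur. So, by $(*)$, the colour does not change. We arrive at $y^*$ if $i=j$, and at $y(b_0,\dots,b_{p-1},b^i_p,\dots,b^i_{q-1})$ if $i<j$. In both cases, $c(x_i+x_j)=\chi(p)=\chi(q)$. The same replacements show that $d(x_j)=d(y^*/2)$. Thus $X=\{x_i:i<\oo\}$ is as required.
\end{proof}

\subsection{Fans in ccc extensions}\label{sec:ccc}

Part (2) follows from Lemma \ref{lm:fan} and the next result. It is related in spirit to Shelah's theorem that ccc forcing preserves the splitting ranks of \cite{squares}.

\begin{lemma}
Every ccc forcing forces $\Fan(\beth_\oo^V,r)$ for all $r$.
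\end{lemma}

\begin{proof}
Let $\mb B$ be a ccc complete Boolean algebra, and let $\dot{\mf A}$ name a structure on $\beth_\oo$. We may assume that its language is a fixed countable language in $V$. Write $\|\varphi(\bar\alpha)\|$ for the Boolean value of $\dot{\mf A}\models\varphi(\bar\alpha)$. Let $\mathcal H$ be $(H(\theta),\in)$ for a large $\theta$, with constants for $\mb B$ and for the map $\|\cdot\|$.

Put $\kappa_0=2^{\aleph_0}$ and $\kappa_{l+1}=(2^{\kappa_l})^+$, so that $\kappa_l^{\aleph_0}=\kappa_l<\beth_\oo$. For $l=r-1,\dots,0$, in this order, we choose injective sequences $\bar\alpha^l=(\alpha^l_\xi)_{\xi<\omg}$ in $\kappa_{l+1}\setm\kappa_l$. Let
$$P_l=\kappa_l\cup[\kappa_l]^{\leq\aleph_0}\cup\{\bar\alpha^k:l<k<r\}.$$
Take an elementary submodel $M$ of a larger $H(\theta')$ which has size $2^{\kappa_l}$, is closed under $\kappa_l$-sequences, and includes $P_l\cup\{\mathcal H,\kappa_{l+1}\}$. Fix $t\in\kappa_{l+1}\setm M$. Recursively, let $\alpha^l_\xi\in M\cap\kappa_{l+1}$ have the same type in $\mathcal H$ as $t$ over $P_l\cup\{\alpha^l_\zeta:\zeta<\xi\}$. Such a point exists because this type belongs to $M$. Consequently,
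\begin{itemize}
\item[$(**)$] for $\gamma\leq\xi<\omg$, the points $\alpha^l_\gamma$ and $\alpha^l_\xi$ have the same type in $\mathcal H$ over $P_l\cup\{\alpha^l_\zeta:\zeta<\gamma\}$.
\end{itemize}

Let $A_\gamma=\{\alpha^l_\xi:l<r,\ \xi<\gamma\}$. Fix $\gamma<\omg$, $l<r$ and a quantifier-free formula $\varphi(x_0,\dots,x_{r-1})$ with parameters from $A_\gamma$. For $\bar\xi\in[\gamma,\omg)^r$, let
$$b(\bar\xi)=\|\varphi(\alpha^0_{\xi_0},\dots,\alpha^{r-1}_{\xi_{r-1}})\|,$$
and let $\bar\xi[\zeta]$ be the result of replacing $\xi_l$ by $\zeta$. By the ccc, every supremum in $\mb B$ is attained on a countable subfamily. So there is a $\gamma'<\omg$ so that
\begin{equation}\label{eq:ccc}
b(\bar\xi)\leq\bigvee_{\gamma\leq\zeta<\gamma'}b(\bar\xi[\zeta])
\end{equation}
whenever $\xi_k=\gamma$ for all $k\neq l$.

In fact, \eqref{eq:ccc} holds for all $\bar\xi\in[\gamma,\omg)^r$. To see this, let $k\neq l$ and view \eqref{eq:ccc} as a statement in $\mathcal H$ about $\alpha^k_{\xi_k}$. Its parameters are those of $\varphi$, the points $\alpha^i_{\xi_i}$ for $i\neq k$, and the countable set $\{\alpha^l_\zeta:\gamma\leq\zeta<\gamma'\}$. Those coming from $\bar\alpha^i$ with $i<k$ belong to $P_k$. Those coming from $\bar\alpha^i$ with $i>k$ are definable from $\bar\alpha^i$ and countable ordinals, which belong to $P_k$. The rest lie in $\{\alpha^k_\zeta:\zeta<\gamma\}$. Hence, by $(**)$, we may change the coordinates $\xi_k$ one at a time without affecting \eqref{eq:ccc}.

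For each $\gamma$, there are only countably many pairs $(l,\varphi)$. So there is a limit ordinal $\delta<\omg$ such that $\gamma'<\delta$ for all $\gamma<\delta$ and all $(l,\varphi)$. Now \eqref{eq:ccc}, with $\bar\xi=(\delta,\dots,\delta)$, shows that $A_\delta$ and $\alpha^0_\delta,\dots,\alpha^{r-1}_\delta$ are forced to form an $r$-fan.
\end{proof}

\subsection{Fans from dense ideals}\label{sec:dense}

By a \emph{dense ideal} on $\nu$ we mean a proper $\nu$-complete ideal $I$ on $\nu$, containing the singletons, so that $\mathcal P(\nu)/I$ has a dense subset of size at most $\nu$. We use the following consequence of the main theorem of M. Eskew and Y. Hayut.

\begin{thm}[\cite{EH}]\label{thm:EH}
Relative to a huge cardinal, it is consistent that GCH holds and that $\oo_n$ carries a dense ideal for every $1\leq n<\oo$.
\end{thm}

Adding $\aleph_r$ Cohen reals to such a model makes $2^{\aleph_0}=\aleph_r$. So the consistency statement in part (3) follows from Lemma \ref{lm:fan} and the next result. A precursor of the case $r=2$ is Todor\v cevi\'c's theorem \cite{tod91} that, under Chang's conjecture, every map $\oo_2\times\oo_2\to\oo$ is constant on a product of two infinite sets.

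\begin{lemma}
Suppose that $\oo_n$ carries a dense ideal for all $1\leq n<r$. Then, for any $\mu$, the Cohen forcing $\Fn(\mu,2)$ forces $\Fan(\aleph_r,r)$.
\end{lemma}

\begin{proof}
We use induction on $r$, proving the lemma in all generic extensions at once. The statement $\Fan(\aleph_1,1)$ holds in ZFC: given a structure on $\omg$, let $t_0<\omg$ be such that $A=\{\alpha:\alpha<t_0\}$ is an elementary substructure.

Let $r\geq 2$, and suppose that some condition $p$ forces that a structure $\dot{\mf A}$ on $\oo_r$ has no $r$-fan. Let $I$ be a dense ideal on $\omg$, and let $U$ be generic for $\mathcal P(\omg)/I$. Since $I$ is $\aleph_2$-saturated, we get an elementary embedding $j:V\to M\subseteq V[U]$ with $M$ transitive and with critical point $t_0=\omg^V$. The ordinal $t_0$ is countable in $M$. Larger cardinals are preserved, since the forcing has a dense subset of size $\aleph_1$. So $\oo_n^{V[U]}=\oo_{n+1}^V$ for $1\leq n<\oo$.

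Suppose that $J$ is a dense ideal on $\nu\geq\oo_2$ in $V$. By the chain condition, it generates a $\nu$-complete ideal $\bar J$ in $V[U]$. Every subset of $\nu$ in $V[U]$ is a union of countably many sets from $V$, one for each condition of $U$ in the dense subset. Hence every $\bar J$-positive set contains a $J$-positive set from $V$, and $\bar J$ is dense. Therefore the inductive hypothesis for $r-1$ applies in $V[U]$.

Let $H$ be generic for $\Fn(j(\mu),2)$ over $V[U]$ with $j(p)\in H$. In $V[U]$, the map $j$ restricts to an isomorphism of $\Fn(\mu,2)$ with $\Fn(j[\mu],2)$. So $G=j^{-1}[H]$ is generic over $V$ and contains $p$, and $j$ extends to an elementary embedding $j:V[G]\to M[H]$. Let $\mf A=\dot{\mf A}^G$.

Work in $V[U][H]$, where $Y=j[\oo_r^V\setm t_0]$ has size $\aleph_{r-1}$. Equip $Y$ with all the relations defined in $j(\mf A)$ by quantifier-free formulas with parameters from $t_0+1$. There are only countably many of these, so by induction this structure has an $(r-1)$-fan $B,t_1,\dots,t_{r-1}$.

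We claim that $A=B\cup\{\alpha:\alpha<t_0\}$ and $t_0,\dots,t_{r-1}$ form an $r$-fan in $j(\mf A)$. The requirement for $l\geq 1$ holds by the choice of the relations on $Y$. For $l=0$, all the allowed parameters lie in the range of $j$. Suppose that $j(\mf A)\models\varphi(t_0,j(\bar\beta))$. Since $t_0<j(\omg^V)$, elementarity gives an $\alpha<t_0$ with $\mf A\models\varphi(\alpha,\bar\beta)$. As $j(\alpha)=\alpha$, we get $j(\mf A)\models\varphi(\alpha,j(\bar\beta))$, as required.

By absoluteness, $j(\mf A)$ has an $r$-fan in $M[H]$. By elementarity, $\mf A$ has one in $V[G]$, which contradicts $p\in G$.
\end{proof}

\subsection{The lower bound}\label{sec:lower}

To finish part (3), we assume that $2^{\aleph_0}=\aleph_n$ with $n<\oo$, and show that $S(n+1)$ fails.

For each infinite $\beta<\oo_n$, fix a bijection $f_\beta:\beta\to|\beta|$. Call $Z\subseteq\oo_n$ \emph{closed} if $\oo\subseteq Z$ and, for all infinite $\beta\in Z$ and all $\alpha<\beta$, we have $\alpha\in Z$ iff $f_\beta(\alpha)\in Z$. The least closed superset $\cl(S)$ of a finite set $S$ is countable. The following facts are standard, and the first goes back to Kuratowski \cite{kur}.

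\begin{lemma}\label{lm:closure}\leavevmode
\begin{enumerate}[(a)]
\item Every $S\in[\oo_n]^{n+1}$ has an element $\alpha$ with $\alpha\in\cl(S\setm\{\alpha\})$.
\item There is no infinite strictly decreasing sequence of closed sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We prove this for $S\in[\oo_l]^{l+1}$ by induction on $l\leq n$. Let $\beta=\max S$. If $\beta$ is finite, there is nothing to prove. Otherwise, apply the inductive hypothesis to $f_\beta[S\setm\{\beta\}]\in[\oo_{l-1}]^l$. We get an $\alpha\in S\setm\{\beta\}$ with
$$f_\beta(\alpha)\in\cl(f_\beta[S\setm\{\alpha,\beta\}])\subseteq\cl(S\setm\{\alpha\}),$$
and so $\alpha\in\cl(S\setm\{\alpha\})$.

(b) Along a decreasing sequence, the ordinals $\sup\{\beta+1:\beta\in Z\cap\oo_l\}$ for $l\leq n$ are eventually constant. So it suffices to show that closed sets $Z\subseteq Z'$ with the same suprema are equal. They agree below $\oo$. Suppose that they agree below $\oo_l$, and let $\alpha\in Z'\cap\oo_{l+1}$ be infinite. There is a $\beta\in Z\cap\oo_{l+1}$ with $\alpha\leq\beta$. If $\alpha<\beta$, then $f_\beta(\alpha)\in Z'\cap\oo_l\subseteq Z$. In either case, $\alpha\in Z$.
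\end{proof}

Given a finite $S\subseteq\oo_n$, we say that $C\subseteq S$ is \emph{loose in $S$} if $C$ is nonempty and disjoint from $\cl(S\setm C)$. In that case, $C$ is also loose in every $S'$ with $C\subseteq S'\subseteq S$.

Fix a basis $(e_\alpha)_{\alpha<\oo_n}$ of $\mb R$ over $\mb Q$, and distinct points $z_\alpha\in 2^\oo$ for $\alpha<\oo_n$. For $x\in\mb R$, let $x(\alpha)$ be the coefficient of $e_\alpha$ in $x$, and let $\supp(x)=\{\alpha:x(\alpha)\neq0\}$.

\medskip

\textbf{Step 1.} We define $d$. Let $d(x)$ code the following data, for which there are countably many possibilities:
\begin{itemize}
\item the least $L$ so that the nodes $z_\alpha\uhr L$ for $\alpha\in\supp(x)$ are distinct,
\item the set $\{(z_\alpha\uhr L,x(\alpha)):\alpha\in\supp(x)\}$, and
\item the position of $\supp(x)$ in an enumeration of the finite subsets of $\cl(\supp(x))$, where one enumeration of type $\oo$ is fixed for each countable closed set.
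\end{itemize}
Note that $x$ is determined by $d(x)$ together with $\cl(\supp(x))$.

\medskip

\textbf{Step 2.} We define $c$. If $|\supp(y)|\geq2$, take the pair $\alpha<\beta$ from $\supp(y)$ with $\Delta(z_\alpha,z_\beta)$ as large as possible, breaking ties lexicographically. If $y(\alpha)=y(\beta)$, then we call $y+y(\alpha)(e_\beta-e_\alpha)$ the \emph{parent} of $y$, and say that $y$ arises from it by \emph{splitting} $\beta$. In all other cases, $y$ has no parent.

The support of the parent is $\supp(y)\setm\{\alpha\}$. So each $y$ has a unique \emph{history} $y_0,\dots,y_T=y$, where $y_0$ has no parent and $y_t$ arises from $y_{t-1}$ by splitting some $\beta_t$. The sets $S_t=\supp(y_t)$ increase with $t$, and $\beta_t\in S_{t-1}$.

By recursion on $t=1,\dots,T$, we decide which times are \emph{marked}. Let $t^-$ be the last marked time before $t$, or $0$ if there is none. We mark $t$ iff some subset of
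$$D_t=\{\beta_s:t^-<s\leq t\}$$
is loose in $S_t$. This depends only on $y_0,\dots,y_t$. Let $c(y)$ be the number of marked times in the history of $y$, modulo $n+1$.

\medskip

\textbf{Step 3.} Suppose that $d$ is constant on an infinite set $X$. Then there are distinct nodes $\nu_0,\dots,\nu_{m-1}$ of the same length $L$, and nonzero rationals $q_0,\dots,q_{m-1}$, so that each $x\in X$ has the form $\sum_{l<m}q_le_{\alpha_l(x)}$ with $z_{\alpha_l(x)}$ extending $\nu_l$. Choose distinct $x_0,x_1,\ldots\in X$ so that each sequence $(\alpha_l(x_i))_{i<\oo}$ is constant or strictly increasing. The sets $\cl(\supp(x_i))$ are pairwise distinct. Hence, by Lemma \ref{lm:closure}(b), there is an $i$ so that $x=x_i$ and $x'=x_{i+1}$ satisfy
$$C=\supp(x')\setm\cl(\supp(x))\neq\emptyset.$$

Consider the history $y_0,\dots,y_T$ of $x+x'$. The pairs in $\supp(x+x')$ with $\Delta\geq L$ are exactly the pairs $\alpha_l(x)<\alpha_l(x')$, and both members of such a pair have coefficient $q_l$. So taking parents merges these pairs, one at a time, until we reach $2x'$. Thus $y_a=2x'$ for some $a<T$, and $\beta_{a+1},\dots,\beta_T$ enumerate $\supp(x')\setm\supp(x)$ without repetition. The following claim shows that $c(x+x')\neq c(2x')$, which completes the proof of the Main Theorem.

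\begin{clm}
The number of marked times in $(a,T]$ is at least $1$ and at most $n$.
\end{clm}

\begin{proof}
Since $S_T\setm C\subseteq\cl(\supp(x))$, the set $C$ is loose in $S_T$. If no time in $(a,T)$ is marked, then $C\subseteq D_T$, and so $T$ is marked. This gives the lower bound.

Let $t_1<\dots<t_k$ be the marked times in $(a,T]$, and let $C_i\subseteq D_{t_i}$ be loose in $S_{t_i}$. Put $D=\{\beta_s:t_1^-<s<t_1\}$. Either $D$ is empty, or $t_1-1$ is unmarked and $D=D_{t_1-1}$. In both cases, no subset of $D$ is loose in $S_{t_1-1}$. As $D\subseteq S_{t_1-1}\subseteq S_{t_i}$, no $C_i$ is contained in $D$. Pick $\gamma_i\in C_i\setm D$.

We have $C_1\setm D\subseteq\{\beta_{t_1}\}$ and $C_i\subseteq\{\beta_s:t_{i-1}<s\leq t_i\}$ for $i\geq2$. So the sets $C_i\setm D$ are pairwise disjoint subsets of $S_a$. It follows that $\gamma_j\in S_{t_i}\setm C_i$ for $j\neq i$, and hence $\gamma_i\notin\cl(\{\gamma_j:j\neq i\})$ for every $i$. By Lemma \ref{lm:closure}(a), $k\leq n$.
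\end{proof}

\section{Open problems}

The set $X$ that we built for part (1) is densely ordered, but it is discrete as a subspace of $\mb R$. So our proof does not settle the topological version.

\begin{prob}
Is it consistent that every finite colouring of $\mb R$ is constant on $X+X$ for some $X$ homeomorphic to $\mb Q$?
\end{prob}

Part (3) determines the least continuum for $S(r)$. For the relation without $d$, it gives only the upper bound $\aleph_r$.

\begin{prob}
For $r\geq3$, what is the least value of $2^{\aleph_0}$ which is consistent with every $r$-colouring of $\mb R$ being constant on an infinite sumset $X+X$? In particular, is the case $r=3$ a theorem of ZFC?
\end{prob}

Finally, parts (1) and (2) need no large cardinals, while our proof of part (3) does.

\begin{prob}
For $r\geq2$, what is the consistency strength of $S(r)$ together with $2^{\aleph_0}=\aleph_r$?
\end{prob}

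\end{document}
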